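\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}

\begin{document}

\title{Singular points of pencils and the length of matrix algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\begin{quote}
\noindent{\sc Abstract. } Paz conjectured that words of length at most $2n-2$ in any generating set span the algebra of $n\times n$ matrices. We obtain this bound, in any characteristic, from one suitable singular point of the linear pencil of the generators. The point may have coordinates in a noncommutative division ring. It gives an estimate for the number of new words in every degree, and this estimate is attained by the known extremal pair. A second criterion uses pairs of ordinary singular points of arbitrary corank.

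As a consequence, Paz's bound holds for a generating set of a central division algebra of degree $n$ whenever the minimal polynomial of the generic linear combination of the generators is separable, absolutely irreducible and of degree at least $n/3$. The conjecture is not proved in general.
\end{quote}
}

\section{Introduction}\label{section_intro}

Throughout, $\FF$ is a field of any characteristic and $\KK$ is its algebraic closure. The identity matrix is denoted by $E$.

\subsection{Matrix invariants and lengths}

The invariants of several $n\times n$ matrices under simultaneous conjugation are generated by coefficients of characteristic polynomials of words in the matrices~\cite{Procesi76},~\cite{Donkin92}. Lopatin~\cite{Lopatin} showed that, in characteristic different from two, the standard generators for $O(n)$ and $Sp(n)$ satisfy no relation that holds for all $n$. For a fixed $n$ one wants to know how long the words have to be. For the separation of orbits this is controlled by the length of a matrix algebra (see~\cite{FGG},~\cite{DM}), which is the subject of this paper.

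Let $A$ be a central simple $\FF$-algebra of degree $n\geq2$, and let $S$ generate $A$. We identify $A\otimes\KK$ with $M_n(\KK)$ and use the following notation:
\begin{enumerate}
\item[$\bullet$] $L_j$ is the $\KK$-span of the words in $S$ of length at most $j$, where $L_0=\KK E$ and $L_{-1}=0$;
\item[$\bullet$] $V=L_1$ is the {\it pencil} of $S$;
\item[$\bullet$] $w_j=\dim L_j-\dim L_{j-1}$;
\item[$\bullet$] the {\it length} $\ell$ of $S$ is the least $j$ with $L_j=M_n(\KK)$.
\end{enumerate}
These numbers do not change if the spans are taken over $\FF$.

Paz~\cite{Paz} conjectured that $\ell\leq2n-2$ and proved a quadratic bound. It was lowered to $O(n^{3/2})$ by Pappacena~\cite{Pappacena} and to $O(n\log n)$ by Shitov~\cite{Shitov}; see also~\cite{Sprung}. Vorotnikov, Glebskii, Shipova and Afanasev~\cite{VGSA} recently obtained $\ell\leq(3/\sqrt2)n-2$ and verified the conjecture for $n\leq33$. The conjecture is also known if a generator has distinct eigenvalues~\cite{FGG} or, more generally, is nonderogatory~\cite{GLMS}. By~\cite[Section~7]{VGSA}, it holds if some element of $V$ has a minimal polynomial of degree greater than $n/2$.

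\subsection{Singular points of the pencil}

Call a nonzero $\varphi\in M_n(\KK)$ a {\it top functional} if $\tr(\varphi f)=0$ for all $f\in L_{\ell-1}$. Let $\D$ be a division algebra over $\KK$, possibly of infinite dimension. A row $\la$ of length $n$ over $\D$ is {\it active} if $\la\varphi\neq0$ for some top functional $\varphi$.

\begin{theo}\label{theo_skew}
Assume that some $G\in\D\otimes V\subset M_n(\D)$ has rank $n-1$ and that its left kernel is spanned by an active row. Then
\begin{equation}\label{eq_growth}
w_j\geq\min\{j+1,n\}+\min\{\ell+1-j,n\}-n\quad\text{for all }0\leq j\leq\ell.
\end{equation}
Consequently, $\ell\leq2n-2$. If $\ell=2n-2$, then $w_j=\min\{j+1,\,2n-1-j\}$ for all $0\leq j\leq\ell$; in particular, $\dim V=3$.
\end{theo}

The condition on the row holds if its entries are linearly independent over $\KK$. It holds for every nonzero row if $A$ is a division algebra (see Lemma~\ref{lemma_active}). Finding singular elements of $\D\otimes V$ is a form of Cohn's singular eigenvalue problem~\cite{Cohn}.

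Over $\KK$ itself, all singular elements of $V$ may have large corank. Pairs of them can still be used. Let $X\subset V$ be an irreducible closed subvariety consisting of singular matrices. Let $\ka$ be the least corank of an element of $X$, and let $X_\ka$ be the open subset where it is attained. For $p\in X_\ka$ choose an $n\times\ka$ matrix $R_p$ whose columns form a basis of the right kernel of $p$, and a $\ka\times n$ matrix $\Lambda_p$ whose rows form a basis of its left kernel. The {\it two-point matrix} is
$$M(p,q,h)=\Lambda_p\,h\,R_q\qquad(p,q\in X_\ka,\ h\in V).$$
If it is invertible, then the matrix
$$\Theta(p,q,h)=R_q\,M(p,q,h)^{-1}\Lambda_p$$
has rank $\ka$ and does not depend on the bases. Denote by $Z(X)$ the Zariski closure in $M_n(\KK)$ of the set of scalar multiples of these matrices.

\begin{theo}\label{theo_two}
If $Z(X)$ contains a matrix $v\la$, where $v$ is a nonzero column and $\la$ is an active row, then all the conclusions of Theorem~\ref{theo_skew} hold.
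\end{theo}

This theorem is proved in Section~\ref{section_two}. It applies, for example, if the two-point matrix is invertible at some triple and has corank one at another, provided that the resulting row is active (see Corollary~\ref{cor_corank}).

\subsection{Division algebras}

Assume that $A$ is a division algebra. Let $x_1,\ldots,x_d$ be a basis of the $\FF$-span of $S\cup\{1\}$, and let $y_1,\ldots,y_d$ be commuting variables. The element $\sum y_ix_i$ lies in the division algebra $A\otimes\FF(y_1,\ldots,y_d)$. Hence its reduced characteristic polynomial is a power of its minimal polynomial, which we denote by $\mu\in\FF[y_1,\ldots,y_d][t]$.

\begin{theo}\label{theo_division}
Let $A$ be a central division algebra of degree $n$. Assume that $\mu$ is irreducible in $\KK[y_1,\ldots,y_d,t]$, is separable in $t$, and has degree at least $n/3$ in $t$. Then $\ell\leq2n-2$.
\end{theo}

The degree of $\mu$ divides $n$. Thus the theorem concerns the degrees $n$, $n/2$ and $n/3$, and the last two lie outside the range covered by~\cite[Section~7]{VGSA}. The proof is given in Section~\ref{section_division}.

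These results fall short of Paz's conjecture, and they do not improve the constant $3/\sqrt2$ for arbitrary generating sets. We do not know whether every generating set satisfies the hypothesis of Theorem~\ref{theo_skew} or of Theorem~\ref{theo_two}.

Several ingredients come from earlier work. The idea of studying $L_j$ modulo right multiples of an element of $V$ with noncommuting coefficients is taken from~\cite{VGSA}, where the element is generic and is later specialized to a generic singular one. The use of a rank one matrix in a short word span goes back to~\cite{Pappacena}. The bilinear forms in Section~\ref{section_two} are Hankel forms, as in the theory of weighted automata. If $X$ is the cone over a plane curve, then the two-point matrix is a version of the matrix Szeg\H{o} kernel of a vector bundle~\cite{Fay}.

\section{Auxiliaries}\label{section_auxiliary}

We regard the space of columns $\D^n$ as a left vector space over $\D$. Matrices over $\KK$ act on it by $\D$-linear maps.

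\begin{lemma}\label{lemma_growth}
Let $W\subset W'\subset\D^n$ be subspaces with $VW\subset W'$. If $0\neq W\neq\D^n$, then $W\neq W'$. In particular, for a nonzero $v\in\D^n$ the $\D$-span of $L_jv$ has dimension at least $\min\{j+1,n\}$.
\end{lemma}
\begin{proof}
If $W=W'$, then $W$ is stable under $V$, and hence under $M_n(\KK)$. Applying matrix units to a nonzero element of $W$ and rescaling, we obtain all standard basis vectors. This proves the first statement, and the second follows by induction on $j$.
\end{proof}

For $\D=\KK$ the same statement holds for rows, by transposition.

\begin{lemma}\label{lemma_active}
Let $\la$ be a row over $\D$.
\begin{enumerate}
\item[a)] If $\la$ is active, then $u\la\notin\D\otimes L_{\ell-1}$ for some $u\in\D^n$.
\item[b)] If $A$ is a division algebra and $\la\neq0$, then $\la$ is active.
\item[c)] If $\la$ is an active row over $\KK$ and $u\la\in L_s$ for a nonzero column $u$, then $\ell\leq s+n-1$.
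\end{enumerate}
\end{lemma}
\begin{proof}
a) Let $\varphi$ be a top functional with $\la\varphi\neq0$. The map $f\mapsto\sum_{i,k}\varphi_{ki}f_{ik}$ vanishes on $\D\otimes L_{\ell-1}$. Its value on $e_i\la$, where $e_i$ is a standard basis vector, is the $i$-th entry of $\la\varphi$.

b) The reduced trace form of $A$ is nondegenerate, and $L_{\ell-1}$ is defined over $\FF$. So there is a top functional in $A$, and it is invertible.

c) By Lemma~\ref{lemma_growth} we have $L_{n-1}u=\KK^n$. Hence $u'\la\in L_{s+n-1}$ for every column $u'$, and part~a) applies.
\end{proof}

\begin{lemma}\label{lemma_sum}
If inequalities~\eqref{eq_growth} hold, then so do the other conclusions of Theorem~\ref{theo_skew}.
\end{lemma}
\begin{proof}
We have $\sum_{j=0}^{\ell}w_j=n^2$. If $\ell\geq2n-1$, then~\eqref{eq_growth} gives $w_j\geq j+1$ for $0\leq j\leq n-1$ and $w_j\geq2n-j$ for $n\leq j\leq2n-1$. These lower bounds add up to $n(n+1)$; a contradiction.

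If $\ell=2n-2$, then~\eqref{eq_growth} reads $w_j\geq\min\{j+1,\,2n-1-j\}$. These lower bounds add up to $n^2$, so all of them are attained. In particular, $\dim V=w_0+w_1=3$, since for $n=2$ and $\ell=2$ the three values are $1$, $2$, $1$, and for $n>2$ we also have $w_0=1$, $w_1=2$.
\end{proof}

\section{Points of corank one}\label{section_skew}

We prove Theorem~\ref{theo_skew}.

\begin{proof}
Write $\D L_j$ for $\D\otimes L_j$. It is a left $\D$-subspace of $M_n(\D)$ of dimension $\dim L_j$. Let $v$ be a nonzero column with $Gv=0$, and let $\la$ be an active row with $\la G=0$. Set
$$N_j=\{fv\,|\,f\in\D L_j\},\qquad K_j=\{u\in\D^n\,|\,u\la\in\D L_j\}.$$
Both are subspaces of $\D^n$.

Right multiplication by $G$ is a $\D$-linear map $\D L_{j-1}\to\D L_j$. Since $G$ has corank one, $fG=0$ holds exactly when $f=u\la$ for a column $u$. Thus the kernel of this map is isomorphic to $K_{j-1}$, and its cokernel has dimension $w_j+\dim K_{j-1}$. The map $f\mapsto fv$ induces a surjection of the cokernel onto $N_j$. Therefore,
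\begin{equation}\label{eq_index}
w_j\geq\dim N_j-\dim K_{j-1}.
\end{equation}
By Lemma~\ref{lemma_growth}, $\dim N_j\geq\min\{j+1,n\}$.

Next, $K_i\subset K_{i+1}$ and $VK_i\subset K_{i+1}$ for all $i$. By part~a) of Lemma~\ref{lemma_active}, $K_{\ell-1}\neq\D^n$. If $K_{j-1}\neq0$, then Lemma~\ref{lemma_growth} shows that the chain
$$K_{j-1}\subset K_j\subset\cdots\subset K_{\ell-1}$$
is strictly increasing, and so $\dim K_{j-1}\leq n-1-(\ell-j)$. Whether or not $K_{j-1}$ is zero, we obtain
$$\dim K_{j-1}\leq n-\min\{\ell+1-j,n\}.$$
Substituting both estimates into~\eqref{eq_index} gives~\eqref{eq_growth}. Lemma~\ref{lemma_sum} completes the proof.
\end{proof}

\begin{remark}
Inequalities~\eqref{eq_growth} cannot be improved. Let $S$ consist of $J=\sum_{i<n}E_{i,i+1}$ and the matrix unit $E_{n,1}$. Then $\ell=2n-2$ (see~\cite[Section~1.2]{VGSA}). For $c\in\KK$ the matrix $J+c^nE_{n,1}-cE$ has corank one and left kernel spanned by $(c^{n-1},\ldots,c,1)$. These rows span the space of rows, so one of them is active. By Theorem~\ref{theo_skew}, equality holds in~\eqref{eq_growth} for every $j$.
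\end{remark}

\section{Two-point matrices}\label{section_two}

In this section $X$, $\ka$, $R_p$ and $\Lambda_p$ are as in Section~\ref{section_intro}. Locally on $X_\ka$ the matrices $R_p$ and $\Lambda_p$ can be chosen to depend regularly on $p$. The triples $(p,q,h)$ with invertible $M(p,q,h)$ form an open subset of the irreducible variety $X_\ka\times X_\ka\times V$. So any dense subset of them defines the same closure $Z(X)$.

\begin{lemma}\label{lemma_hankel}
Let $\varphi$ be a top functional, $\Theta\in Z(X)$ and $0\leq j\leq\ell$. Then the bilinear form
$$L_{\ell-j}\times L_j\to\KK,\qquad(u,f)\mapsto\tr(\varphi\,u\,f\,\Theta)$$
has rank at most $w_j$.
\end{lemma}
\begin{proof}
For $p\in X_\ka$ consider the following spaces of $n\times\ka$ matrices:
$$N(p)=L_jR_p,\qquad K(p)=\{Y\,|\,Y\Lambda_p\in L_{j-1}\}.$$
Right multiplication by $p$ maps $L_{j-1}$ to $L_j$. Its kernel is $K(p)\Lambda_p$, and its cokernel maps onto $N(p)$. As in~\eqref{eq_index}, we obtain $\dim N(p)-\dim K(p)\leq w_j$. Both dimensions are constant on a dense open subset $O\subset X_\ka$. Hence
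\begin{equation}\label{eq_pair}
\dim N(q)-\dim K(p)\leq w_j\quad\text{for all }p,q\in O.
\end{equation}

The required bound is a closed condition on $\Theta$ and is invariant under scaling. So we can assume that $\Theta=\Theta(p,q,h)$ with $p,q\in O$. Write $M=M(p,q,h)$. The form depends on $f$ only through $fR_q\in N(q)$. Given $Y\in K(p)$, put $f=Y\Lambda_ph\in L_j$. Then
$$fR_q=YM\quad\text{and}\quad f\Theta=Y\Lambda_p\in L_{j-1}.$$
Thus $uf\Theta\in L_{\ell-1}$, and so $\tr(\varphi uf\Theta)=0$, for every $u\in L_{\ell-j}$. This shows that $K(p)M\subset N(q)$ and that the form factors through $N(q)/K(p)M$. Since $M$ is invertible, the dimension of this quotient is at most $w_j$ by~\eqref{eq_pair}.
\end{proof}

Theorem~\ref{theo_two} now follows.

\begin{proof}
Choose a top functional $\varphi$ with $\la\varphi\neq0$, and apply Lemma~\ref{lemma_hankel} to $\Theta=v\la$. We have
$$\tr(\varphi\,u\,f\,v\la)=(\la\varphi u)(fv).$$
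So the form has the same rank as the natural pairing between the space of rows $\la\varphi L_{\ell-j}$ and the space of columns $L_jv$. This rank is at least the sum of the dimensions of the two spaces minus $n$. By Lemma~\ref{lemma_growth}, these dimensions are at least $\min\{\ell+1-j,n\}$ and $\min\{j+1,n\}$, respectively. This proves~\eqref{eq_growth}, and Lemma~\ref{lemma_sum} applies.
\end{proof}

\begin{cor}\label{cor_corank}
Assume that the two-point matrix is invertible at some triple and that $M=M(p,q,h)$ has rank $\ka-1$ at another. Then $Z(X)$ contains the rank one matrix $R_q\adj(M)\Lambda_p$. If a nonzero row of this matrix is active, in particular if $A$ is a division algebra, then $\ell\leq2n-2$.
\end{cor}
\begin{proof}
The matrix $R_q\adj(M)\Lambda_p$ is locally a regular function of the triple. It lies in $Z(X)$ on the dense set where $M$ is invertible, and therefore everywhere. The rest follows from Theorem~\ref{theo_two} and part~b) of Lemma~\ref{lemma_active}.
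\end{proof}

Note that the corollary places no restriction on $\ka$.

\section{Division algebras}\label{section_division}

In this section the hypotheses of Theorem~\ref{theo_division} hold. Let $D$ be the degree of $\mu$ in $t$, and let $\ka=n/D\leq3$. We regard $\mu$ as a polynomial $\mu(t,g)$ in $t$ and $g\in V$. For every $g\in V$ the characteristic polynomial of $g$ is $\mu(t,g)^\ka$, and $\mu(t,g)$ annihilates $g$. Comparing $\ka$-th powers of monic polynomials, we obtain
$$\mu(t,g-cE)=\mu(t+c,g)\qquad(c\in\KK).$$

Let $X$ be the set of all singular elements of $V$. By the last equality, $X\times\KK$ is isomorphic to the zero set of $\mu$. Hence $X$ is an irreducible hypersurface. Denote by $X^\circ$ the open set of those $p\in X$ for which $0$ is a simple root of $\mu(t,p)$. It is not empty, since $\mu$ is separable.

For $p\in X^\circ$ the eigenvalue $0$ is semisimple of multiplicity $\ka$. In particular, $\ka$ is the generic corank on $X$. The spectral projector onto the kernel of $p$ is
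$$P_p=R_p(\Lambda_pR_p)^{-1}\Lambda_p.$$
It is proportional to the value of the polynomial $\mu(t,p)/t$ at $p$, so
\begin{equation}\label{eq_projector}
P_p\in L_{D-1}.
\end{equation}
For short, we write $M(p,q)$ for $M(p,q,E)$. Note that $M(p,p)$ is invertible for $p\in X^\circ$.

\begin{lemma}\label{lemma_span}
Let $O\subset X^\circ$ be a dense open subset. Then the columns of the matrices $R_p$ with $p\in O$ span $\KK^n$, and the rows of the matrices $\Lambda_p$ with $p\in O$ span the space of rows.
\end{lemma}
\begin{proof}
The set $(X\setminus O)+\KK E$ has dimension less than $\dim V$. Take $g\in V$ outside it. Then $g-cE\in O$ for every eigenvalue $c$ of $g$. Hence $g$ is diagonalizable, and its right and left eigenspaces are the kernels of elements of $O$.
\end{proof}

From now on we assume that $\ell\geq2n-1$ and look for a contradiction. All nonzero rows are active by part~b) of Lemma~\ref{lemma_active}. By part~c) of the same lemma, $L_{n-1}$ contains no matrix of rank one. In view of~\eqref{eq_projector}, this excludes $\ka=1$. So $\ka\in\{2,3\}$ and $2D\leq n$. Using also Theorem~\ref{theo_two}, we see that
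\begin{equation}\label{eq_norank}
\text{neither $L_{2D-1}$ nor $Z(X)$ contains a matrix of rank one.}
\end{equation}

\begin{lemma}\label{lemma_line}
Let $p,q\in X^\circ$ be such that $M(p,q)$ is invertible. Then $M(p,q,h)\in\KK\,M(p,q)$ for all $h\in V$.
\end{lemma}
\begin{proof}
Otherwise, $M(p,q,h-cE)$ is singular and nonzero for a suitable $c\in\KK$. Since $\ka\leq3$, its rank is $1$ or $\ka-1$. In the first case $P_p(h-cE)P_q$ is a rank one matrix in $L_{2D-1}$. In the second case $Z(X)$ contains a rank one matrix by Corollary~\ref{cor_corank}. Both cases contradict~\eqref{eq_norank}.
\end{proof}

\begin{lemma}\label{lemma_cross}
Let $p_1,p_2,q_1,q_2\in X^\circ$ be such that the four matrices $M(p_i,q_k)$ are invertible. Then the matrices
$$M(p_1,q_1)M(p_2,q_1)^{-1}\quad\text{and}\quad M(p_1,q_2)M(p_2,q_2)^{-1}$$
are proportional.
\end{lemma}
\begin{proof}
Fix $q_1$ and $q_2$. Since proportionality is a closed condition, it is enough to treat $p_1,p_2$ from some dense open subset $O\subset X^\circ$.

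Choose an irreducible curve in $X^\circ$ through $q_1$ and $q_2$; any two points of an irreducible variety lie on such a curve. Let $C$ be its smooth projective model, and let $q\in\KK(C)\otimes V$ be its generic point.

Consider a point $c\in C$ with local ring $\mathcal{O}$ and local parameter $z$. For a nonzero matrix $Y$ over $\KK(C)$, denote by $\overline{Y}$ its {\it leading term}. This is the value at $c$ of $z^{-e}Y$, where $e$ is the least order at $c$ of an entry of $Y$. If $Y$ is a $\KK(C)$-point of a closed cone defined over $\KK$, then $\overline{Y}$ lies in that cone.

Choose bases $R$ and $\Lambda$ of the right and left kernels of $q$ with entries in $\mathcal{O}$, such that their values at $c$ have rank $\ka$. Then $P_q=RB\Lambda$, where $B=(\Lambda R)^{-1}$, and
$$\overline{P_q}=\overline{R}\,\overline{B}\,\overline{\Lambda}.$$
Call $c$ {\it special} if $\overline{B}$ is singular. A point of $C$ lying over a point of $X^\circ$ is not special, so there are only finitely many special points.

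Let $O$ be the set of $p\in X^\circ$ satisfying the following conditions:
\begin{enumerate}
\item[$\bullet$] $M(p,q_1)$ and $M(p,q_2)$ are invertible;
\item[$\bullet$] $P_p\overline{P_q}\neq0$ at every special point.
\end{enumerate}
These are finitely many open conditions, and each of them can be satisfied: take $p=q_i$ for the first kind, and use Lemma~\ref{lemma_span} for the second. Hence $O$ is dense.

We claim that for $p\in O$ and any $c\in C$ the leading term of $M=\Lambda_pR$ is invertible. The matrix $M$ is invertible over $\KK(C)$, since $M(p,q_1)$ is invertible. Let $e_1\leq\cdots\leq e_\ka$ be the orders of its elementary divisors over $\mathcal{O}$. The leading term of $RM^{-1}\Lambda_p$ lies in $Z(X)$, and its rank is the number of $i$ with $e_i=e_\ka$. By~\eqref{eq_norank}, this number is at least two. So if the claim fails, then $\ka=3$ and $e_1<e_2=e_3$. In this case $\overline{M}$ has rank one.

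By~\eqref{eq_projector}, the matrix
$$P_pP_q=R_p(\Lambda_pR_p)^{-1}MB\Lambda$$
belongs to $\KK(C)\otimes L_{2D-1}$. If $\overline{M}\,\overline{B}\neq0$, then its leading term has rank one, which contradicts~\eqref{eq_norank}. Thus $\overline{M}\,\overline{B}=0$, and $c$ is special. The value $\Lambda_p\overline{R}$ of $M$ at $c$ is either zero or $\overline{M}$. In both cases $P_p\overline{P_q}=0$, contrary to the choice of $p$. The claim is proved.

Now let $p_1,p_2\in O$. The class of $M(p_1,q)M(p_2,q)^{-1}$ defines a morphism from $C$ to the projective space of $\ka\times\ka$ matrices. By the claim, its image lies in the affine variety $PGL_\ka$. Since $C$ is projective and irreducible, the morphism is constant. Evaluating it at points over $q_1$ and $q_2$ completes the proof.
\end{proof}

We can now finish the proof of Theorem~\ref{theo_division}.

\begin{proof}
Fix $o\in X^\circ$ and bases with $\Lambda_oR_o=E$. Let $O$ be the dense open set of $p\in X^\circ$ for which $M(o,p)$ and $M(p,o)$ are invertible. For $p\in O$ normalize the bases by
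$$\Lambda_oR_p=E\quad\text{and}\quad\Lambda_pR_o=E.$$
Then $R_p$ and $\Lambda_p$ are regular functions on $O$.

Apply Lemma~\ref{lemma_cross} with $p_2=q_2=o$. It shows that for $p,q\in O$ the matrix $M(p,q)$ is scalar whenever it is invertible. For such $p,q$ all matrices $M(p,q,h)$ are scalar by Lemma~\ref{lemma_line}. These pairs are dense in $O\times O$. Therefore $\Lambda_phR_q$ is scalar for all $p,q\in O$ and $h\in V$.

For $1\leq i\leq\ka$, let $U_i$ be the span of the $i$-th columns of the matrices $R_q$ with $q\in O$. Let $U_i'$ be the span of the $i$-th rows of the matrices $\Lambda_p$ with $p\in O$. We have shown that
$$U_k'\,V\,U_i=0\quad\text{for }k\neq i.$$
By Lemma~\ref{lemma_span}, the spaces $U_i$ together span $\KK^n$, and the spaces $U_i'$ together span the space of rows.

Take $x\in VU_1$ and write $x=\sum_ix_i$ with $x_i\in U_i$. Let $i\neq1$. The space $U_i'$ annihilates $x$ and every $x_k$ with $k\neq i$, so it annihilates $x_i$. The other spaces $U_k'$ annihilate $x_i$ as well. Hence $x_i=0$, and we conclude that $VU_1\subset U_1$.

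The space $U_1$ is nonzero. It is proper, since it is annihilated by the nonzero space $U_2'$. This is impossible, because $V$ generates $M_n(\KK)$. Thus $\ell\leq2n-2$.
\end{proof}

\begin{remark}
The assumption $\ka\leq3$ is used only in Lemmas~\ref{lemma_line} and~\ref{lemma_cross}. For $\ka\geq4$ a two-point matrix can degenerate to a matrix whose rank and corank are both at least two. Neither part~c) of Lemma~\ref{lemma_active} nor Theorem~\ref{theo_two} applies to such a degeneration. The assumption that $A$ is a division algebra is used only to know that the characteristic polynomial is a power of $\mu$ and that all nonzero rows are active.
\end{remark}

\end{document}
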